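\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{corC}{Corollary~C}
\newtheorem*{thmD}{Theorem~D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\Gamma}
\newcommand{\s}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\cu}{\subseteq}
\newcommand{\x}{\times}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathscr}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rank}

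\begin{document}

\title[The Tits alternative as a product decomposition]{The Tits alternative for finite rank median spaces as a product decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every isometric action of a finitely generated group on a median space of rank $r$ has the same orbits, up to a bounded additive error, as an action on a product $Z\x\R^k\x T_1\x\dots\x T_l$ of rank at most $r$. The $T_i$ are real trees with an invariant family of ends, and $Z$ is a point unless it carries an undistorted free subgroup. For arbitrary groups, the same holds up to quasi-isometry. This sharpens Fioravanti's Tits alternative to a characterisation, in each rank, of the groups without free subgroups that act freely or properly. Those acting properly include a finitely generated solvable group with no proper action on any ${\rm CAT}(0)$ cube complex.
\end{abstract}

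\maketitle
\tableofcontents

\section{Introduction.}

The classical dichotomy for a group acting on a tree either produces a nonabelian free subgroup, or describes the action: a point, a line or an end is preserved. Its algebraic consequences survive in higher dimension. A group acting properly on a finite dimensional ${\rm CAT}(0)$ cube complex either has a nonabelian free subgroup or is virtually (locally finite)-by-(free abelian) \cite{SW,CS,CFI}.

Median spaces of finite rank include both real trees and finite dimensional cube complexes. Fioravanti \cite[Theorem~A]{Fio18} proved the following for a group $\G$ without nonabelian free subgroups that acts on a complete such space $X$. If the action is free, then $\G$ is virtually finite-by-abelian, and it is virtually abelian when $X$ is connected or $\G$ is finitely generated. If the action is proper, then $\G$ is virtually (locally finite)-by-abelian. If point stabilisers are amenable, then so is $\G$.

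These are necessary conditions on the group. They do not describe the action, and they do not say which groups occur in a given rank. Later work supplied convex cores and a flat torus theorem without completeness \cite{Fio24}, as well as obstructions to proper actions on finite dimensional cube complexes \cite{Gen} and on products of locally finite trees \cite{But}. Our aim is a form of the alternative that describes every action, and from which necessary and sufficient conditions follow.

Throughout, actions are isometric, products carry the $\ell^1$ metric, and ``proper'' means metrically proper. Median spaces need not be complete or connected. Orbits of a finitely generated group are \emph{undistorted} if the orbit maps are quasi-isometric embeddings. We say that an action on a median space is of \emph{general type} if every nonempty convex subset is either dense or has infinitely many pairwise disjoint translates.

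\begin{thmA}
Let a group $\G$ act on a median space $X$ of finite rank $r\geq 1$. Then $\G$ acts diagonally on a product
\[Y=Z\x\R^k\x(T_1\x\dots\x T_l),\qquad \rk(Z)+k+l=r,\]
with the following properties.
\begin{enumerate}
\item Each $T_i$ is a real tree with a distinguished end, and $\G$ permutes these trees and these ends.
\item The space $Z$ is median and the action on it is of general type. Unless $Z$ is a point, $\G$ has a free subgroup of rank two with undistorted orbits in $Z$. Every commensurated subgroup of $\G$ without nonabelian free subgroups has bounded orbits in $Z$.
\item Let $x\in X$ and $y\in Y$. If $\G$ is finitely generated, there is $C$ such that
\[|d(x,gx)-d(y,gy)|\leq C\qquad\text{for all }g\in\G.\]
For arbitrary $\G$, there is $C$ such that
\[d(y,gy)-C\leq d(x,gx)\leq r^2d(y,gy)+C\qquad\text{for all }g\in\G.\]
\end{enumerate}
\end{thmA}

The whole of $\G$ acts on $Y$, and the rank does not increase. The first estimate in part~(3) fails without finite generation (Remark~\ref{sharp}). The theorem should be compared with \cite[Proposition~C]{Fio18}, which reaches a minimal action by moving to the Roller boundary and thereby loses control of distances. The trees record what is lost.

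If $\G$ has no nonabelian free subgroups, then $Y$ is a product of $r$ real trees. Let $B_r$ be the group of signed permutation matrices, of order $2^rr!$, so that $E_r:=\R^r\rtimes B_r$ is the isometry group of $\R^r$.

\begin{thmB}
Let $\G$ be a group without nonabelian free subgroups and let $r\geq 1$.
\begin{enumerate}
\item $\G$ acts freely on a median space of rank at most $r$ if and only if it is isomorphic to a subgroup of $E_r$ whose finite subgroups act freely on $\{\pm1\}^r$ through their linear parts. The space can be chosen connected if and only if, in addition, $\G$ is torsion-free.
\item $\G$ acts properly on a median space of rank at most $r$ if and only if it acts properly on a product of $r$ real trees. In that case there is a homomorphism $\G\to E_r$ with locally finite kernel, under which finitely generated subgroups have discrete image. Moreover, either $\G$ is virtually $\Z^r$ or its Hirsch length is at most $r-1$.
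\item If $\G$ acts on a finite rank median space with (elementary) amenable point stabilisers, then $\G$ is (elementary) amenable.
\end{enumerate}
\end{thmB}

In particular, a free action always gives an abelian normal subgroup of index dividing $2^rr!$. In part~(2), the group $\Z^r\rtimes B_r$ shows that all of $B_r$ is needed, and Houghton's groups show that $r-1$ is optimal. They also show that the next statement fails for type ${\rm FP}_{r-1}$ (Remark~\ref{Houghton}).

\begin{corC}
A group of type ${\rm FP}_r$ that acts properly on a median space of rank $r\geq1$ is virtually abelian or has a nonabelian free subgroup.
\end{corC}

Fioravanti notes in \cite{Fio18} that his theorem was not known to cover natural families of groups beyond the cubical ones. The introduction of \cite{Fio20} asks whether a group acting properly on a finite rank median space must act properly on a ${\rm CAT}(0)$ cube complex. For finitely generated groups without free subgroups, the answer depends on the rank.

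\begin{thmD}
\begin{enumerate}
\item There is a finitely generated solvable group that acts properly on a product of three real trees, and all of whose actions on ${\rm CAT}(0)$ cube complexes, of any dimension, have an infinite vertex stabiliser.
\item Let $\G$ be a finitely generated group without nonabelian free subgroups, acting properly on a median space of finite rank $r$. If $r\leq 2$, then $\G$ acts properly on a finite product of simplicial trees. If the orbits are undistorted, then, for any $r$, it acts properly on a finite product of locally finite simplicial trees.
\end{enumerate}
\end{thmD}

We do not know whether the group in part~(1) can be chosen finitely presented.

The proof of Theorem~A sorts walls according to how many of their sides have infinitely many disjoint translates. This partition is modelled on those behind the essential core of \cite{CS} and the convex core of \cite{Fio24}. Walls with two such sides give $Z$. Up to a bounded error, the other walls point in at most $r$ directions. These are a variant of Hagen's minimal unidirectional boundary sets \cite{Hag}, from which Caprace \cite[Appendix]{CFI} and Fioravanti \cite{Fio18} obtained homomorphisms to $\R$. The main step here is to obtain from each direction a whole tree, which reproduces the contribution of that direction to the metric.

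{\bf Structure of the paper.} Section~\ref{prelims} collects facts on halfspaces, on trees with a fixed end and on finite orbits. The partition of the walls is introduced in Section~\ref{walls}, and the trees are built in Section~\ref{directions}. We prove Theorem~A in Section~\ref{decomposition}, Theorem~B and Corollary~C in Section~\ref{amenable}, and Theorem~D in Section~\ref{cubes}.

\section{Preliminaries.}\label{prelims}

\subsection{Halfspaces.}

We refer to \cite{Rol,CDH,Bow} for background. Let $X$ be a median space of finite rank $r\geq 1$, with median map $m$ and basepoint $x$. A \emph{halfspace} is a nonempty convex set $\hh$ whose complement $\hh^*$ is nonempty and convex. The pair $\{\hh,\hh^*\}$ is a \emph{wall}. Two halfspaces are \emph{transverse} if each side of one wall meets each side of the other, and $r$ is the largest size of a pairwise transverse family. We use the following standard facts: halfspaces separate points; halfspaces of a subalgebra extend to the ambient algebra; finite sets generate finite subalgebras; finitely many pairwise intersecting convex sets have a common point (Helly's Theorem).

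Let $\ms H$ be the set of halfspaces, ordered by inclusion. We write $\s_y$ for the set of those containing $y$, and $\ms H(A|B)$ for the set of those containing $B$ and missing $A$. A subset of $\ms H$ is \emph{inseparable} if it contains every halfspace lying between two of its members. A \emph{filter} is an upward closed set $\s\cu\ms H$ with $\s\cap\s^*=\emptyset$; its members pairwise intersect.

The following observation will be used constantly. In a family of pairwise intersecting halfspaces that all miss one point, any two members are nested or transverse. So antichains in the family have at most $r$ elements, and the family is a union of $r$ chains by Dilworth's Theorem \cite{Dil}.

An isometry $g$ \emph{inverts} $\hh$ if $g\hh=\hh^*$, and it \emph{skewers} $\hh$ if $g^n\hh\subsetneq\hh$ for some $n>0$.

\begin{lem}\label{basic}
\begin{enumerate}
\item There is a measure $\nu$ on $\ms H$, preserved by isometries and by $*$, such that inseparable sets are measurable and $\nu(\ms H(A|B))=d(A,B)$ for all nonempty convex $A,B\cu X$.
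\item If $\hh_0\supsetneq\dots\supsetneq\hh_{2r}$, then $d(\hh_0^*,\hh_{2r})>0$.
\item If $X$ is connected, no isometry inverts a halfspace.
\end{enumerate}
\end{lem}
\begin{proof}
For complete spaces this is due to Fioravanti \cite{Fio20}; see also \cite[Section~2.1]{Fio18}. We deduce the general case.

The completion $\widehat X$ is median, and its walls carry a measure computing distances \cite[Proposition~2.21 and Theorem~5.1]{CDH}. If $\widehat X$ has a subalgebra $\{0,1\}^n$, each of its $n$ coordinate partitions is induced by a set of walls of positive measure. This remains true after moving the vertices slightly into $X$. So $n\leq r$, and $\widehat X$ has rank $r$.

(1) The halfspaces of $\widehat X$ both of whose sides meet $X$ form an inseparable set. Restrict the measure of $\widehat X$ to this set and push it forward under $\hh\mapsto\hh\cap X$. This map preserves inclusions, so inseparable sets have inseparable preimages. We have $\nu(\ms H(y|z))=d(y,z)$, whence $\nu(\ms H(A|B))\leq d(A,B)$. The reverse inequality follows by considering the closures of $A$ and $B$ in $\widehat X$, which are convex.

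(2), (3) Let $y,z\in X$. By \cite[Proposition~2.19]{Fio20}, the interval between $y$ and $z$ embeds isometrically in $\R^r$; we arrange that $y\leq z$ in each coordinate. Composing the coordinates with $m(y,z,\cdot)$ gives $r$ functions $X\to\R$ that are $1$-Lipschitz. Every member of $\ms H(y|z)$ is the preimage of an upper half-line under one of them.

In (2), take $y\in\hh_0^*$ and $z\in\hh_{2r}$. Three of the $\hh_i$ come from the same function, and the outer two half-lines have different endpoints. For (3), we see that every halfspace is open or closed, so an inverted halfspace is both.
\end{proof}

A measurable set $\mc E\cu\ms H$ defines a pseudometric
\[d_{\mc E}(y,z):=\nu\big((\mc E\cup\mc E^*)\cap\ms H(y|z)\big)\leq d(y,z).\]
If $\mc E\cap\mc E^*=\emptyset$, this equals $\nu(\mc E\cap(\s_y\triangle\s_z))$. We call $\mc E$ \emph{bounded} if $\sup_{\hh\in\mc E}d(x,\hh)<\infty$. A \emph{diverging chain} is a decreasing sequence of halfspaces $\hh_n$ with $d(x,\hh_n)\to\infty$. By Lemma~\ref{basic}, if $g\hh\subsetneq\hh$, then $(g^n\hh)_{n\geq0}$ is a diverging chain.

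\begin{lem}\label{mass}
Let $\mc E$ be a measurable set of pairwise intersecting halfspaces, all missing a point $y$.
\begin{enumerate}
\item If $\mc D\supseteq\mc E$ is measurable and $\nu(\mc D\cap\ms H(y|\hh))\leq R$ for all $\hh\in\mc E$, then $\nu(\mc E)\leq rR$.
\item If $\mc E$ contains no diverging chain, it is bounded and has finite measure.
\end{enumerate}
\end{lem}
\begin{proof}
Split $\mc E$ into $r$ chains. On each, $d(y,\cdot)$ is monotone and, by Lemma~\ref{basic}, finite-to-one. So each nonempty chain contains a decreasing, possibly constant, sequence $(\hh_n)$ such that every member contains some $\hh_n$. The chain then lies in the increasing union of the sets $\mc D\cap\ms H(y|\hh_n)$, which proves (1). In (2), each of the chains is bounded, and we apply (1) with $\mc D=\ms H$.
\end{proof}

\subsection{Trees with a fixed end.}\label{valuations}

We use Brown's description of these actions \cite{Bro2}, with different sign conventions. Let $\chi\colon G\to\R$ be a homomorphism. A \emph{valuation} with character $\chi$ is a function $v\colon G\to\R$ such that
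\begin{equation}\label{val}
v(1)=0,\quad v(g^{-1})=v(g)-\chi(g),\quad v(gh)\leq\max\{v(g),\chi(g)+v(h)\}.
\end{equation}
These conditions imply $v\geq\max\{0,\chi\}$.

Take rays $\{g\}\x[\chi(g),\infty)$, and identify $(g,t)$ with $(h,t)$ whenever $t\geq\chi(g)+v(g^{-1}h)$. The result is a real tree with a distinguished end and a \emph{height function} $t$. The group acts by $a\cdot(g,t)=(ag,t+\chi(a))$, and the point $o=(1,0)$ satisfies
\[d(o,go)=\ell_v(g):=2v(g)-\chi(g)\geq\max\{v(g),|\chi(g)|\}.\]
If $v$ and $\chi$ take integer values, the tree is simplicial. Conversely, let $G$ act on a real tree fixing an end, and let $o$ have height $0$. The height at which the rays from $o$ and $go$ merge is a valuation with $\ell_v(g)=d(o,go)$. By \eqref{val}, a valuation is bounded on every finitely generated subgroup of $\ker\chi$.

\subsection{Finite orbits.}

Results of the following kind are developed in \cite{Fio24}. We give direct proofs of what we need.

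\begin{lem}\label{finite}
Let a group $G$ act on $X$.
\begin{enumerate}
\item If $G$ is finitely generated and no element skewers a halfspace, then $G$ has a finite orbit in $X$.
\item If $G$ is finite and fixes no point, then some element inverts a halfspace.
\end{enumerate}
\end{lem}
\begin{proof}
In both cases, orbits of halfspaces are antichains. Suppose that neither $G\hh$ nor $G\hh^*$ is pairwise intersecting. Then $a\hh\cu\hh^*$ and $b\hh^*\cu\hh$ for some $a,b\in G$. Thus $ba\hh\cu\hh$, all these inclusions are equalities, and $a$ inverts $\hh$. In this situation $G\hh$ is a $*$-invariant antichain, so it has at most $2r$ elements.

(1) We claim that some finite set $F\cu G$ is not covered by any $2r$ cosets of subgroups of index greater than $2r$. Otherwise, exhaust $G$ by finite sets and pass to pointwise limits of the covering cosets. The nonempty limits are cosets, and they cover $G$. By Neumann's Lemma \cite{Neu}, one of them is a coset of a subgroup of index at most $2r$. That subgroup is finitely generated, so the coset is eventually contained in its approximants, a contradiction.

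Let $\mc M$ be the union of the pairwise intersecting orbits with more than $2r$ elements. If $\hh\in\mc M$, at most $r$ translates of $\hh$ miss $x$. So $\{g\mid gx\notin\hh\}$ is a union of at most $r$ cosets of the stabiliser of $\hh$. Hence any two members of $\mc M$ share a point of $Fx$. Helly's Theorem, applied to the convex hulls of the finitely many sets $\hh\cap Fx$, gives a point $z$ lying in every member of $\mc M$.

A halfspace separating two translates of $z$ lies outside $\mc M\cup\mc M^*$, so its orbit has at most $2r$ elements. Therefore $z$ is fixed by the intersection of all subgroups of index at most $2r$, which has finite index.

(2) Let $M\cu X$ be a nonempty, finite, invariant subalgebra. Suppose that no halfspace of $M$ is inverted. By the first paragraph, a maximal invariant filter of halfspaces of $M$ contains a side of every wall. By Helly's Theorem it defines a fixed point, which is excluded.

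So the set of pairs $(g,\hh)$, where $g$ inverts the halfspace $\hh$ of $M$, is finite and nonempty. As $M$ varies, these sets form an inverse system under restriction. An element of the inverse limit gives an inverted halfspace of $X$.
\end{proof}

\section{Four kinds of walls.}\label{walls}

Let $\G$ act on $X$.

\begin{defn}
A halfspace is \emph{small} if it has infinitely many pairwise disjoint $\G$-translates. We partition $\ms H=\ms S\sqcup\ms P\sqcup\ms P^*\sqcup\ms L\sqcup\ms B$ as follows:
\begin{itemize}
\item $\hh\in\ms S$ if $\hh$ and $\hh^*$ are both small;
\item $\hh\in\ms P$ if $\hh^*$ is small and $\hh$ is not;
\item $\hh\in\ms L$ if neither is small and $\G\hh$ is infinite;
\item $\hh\in\ms B$ if $\G\hh$ is finite.
\end{itemize}
\end{defn}

A halfspace contained in a small one is small. It follows that $\ms P$ is a filter, that $\ms S$ and $\ms L\cup\ms B$ are inseparable, and that each member of $\ms S$ is transverse to each member of $\ms L\cup\ms B$.

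The next lemma is the flipping and ping-pong argument of \cite{CS}.

\begin{lem}\label{pingpong}
If $\ms S\neq\emptyset$, then $\G$ has a free subgroup of rank two whose orbits are undistorted for $d_{\ms S}$.
\end{lem}
\begin{proof}
Take pairwise disjoint $\hh_1,\dots,\hh_5\in\ms S$ and a point $z\in\hh_5$. Since $\hh_i^*$ is small, there is $g_i$ with $g_i\hh_i^*\cu\hh_i$. Put $a=g_2g_1$ and $b=g_4g_3$, and rename $\hh_1,\dots,\hh_4$ as $\hh_{a^{-1}},\hh_a,\hh_{b^{-1}},\hh_b$. Then $s\hh_{s^{-1}}^*\cu\hh_s$ for each $s\in\{a^{\pm1},b^{\pm1}\}$.

For a reduced word $w=s_1\cdots s_n$, the halfspaces $s_1\cdots s_{i-1}\hh_{s_i}$ form a strictly decreasing chain in $\ms S\cap\ms H(z|wz)$. In particular $wz\neq z$. Up to translation, there are only finitely many possible blocks of $2r+1$ consecutive terms. So Lemma~\ref{basic} gives $\varepsilon>0$, independent of $w$, with $d_{\ms S}(z,wz)\geq\varepsilon\lfloor n/(2r+1)\rfloor$.
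\end{proof}

Inclusion generates an equivalence relation on $\ms L$. We call its classes the \emph{components} of $\ms L$.

\begin{lem}\label{linear}
\begin{enumerate}
\item Every member of $\ms L$ is skewered by an element of $\G$.
\item If $\hh,\kk\in\ms L\cup\ms B$ are nested and $g\in\G$ skewers $\hh$, then $g$ skewers $\kk$. In particular, $\ms L$ and $\ms B$ are inseparable.
\item There are at most $2r$ components, and $*$ permutes them without fixed points. The union of $\ms P$ with one component from each opposite pair is a filter.
\end{enumerate}
\end{lem}
\begin{proof}
Two incomparable halfspaces are transverse, or disjoint, or have disjoint complements. By Ramsey's Theorem, an orbit in $\ms L\cup\ms B$ therefore contains no infinite antichain. This gives (1).

In (2), passing to complements and to $g^{-1}$ if necessary, assume $\hh\cu\kk$. Passing to a power, assume $g\hh\subsetneq\hh$. For some $n>0$ we have either $g^n\kk\subsetneq\kk$ or $g^{-n}\kk\cu\kk$. In the second case, $\kk$ contains $g^{-nj}\hh$ for all $j\geq0$. The complements of these halfspaces form a diverging chain, so $\kk=X$, which is absurd.

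No element skewers both $\hh$ and $\hh^*$, so these lie in different components. Members of components that are neither equal nor opposite are transverse, which gives the bound $2r$. Finally, a halfspace containing some $\hh\in\ms L$ is not small, so it lies in $\ms P$ or in the component of $\hh$. This proves (3).
\end{proof}

\begin{lem}\label{bounded}
Orbits of $\G$ are bounded for $d_{\ms B}$.
\end{lem}
\begin{proof}
Choose a maximal pairwise transverse family $\mc J\cu\ms B$. It suffices to consider $g$ in the finite-index subgroup fixing each member of $\mc J$. Every wall coming from $\ms B$ has a side that contains some $\jj\in\mc J\cup\mc J^*$. If the wall separates $x$ from $gx$, this side lies in $\ms H(x|\jj)\cup\ms H(gx|\jj)$, a set of measure at most $2d(x,\jj)$.
\end{proof}

\section{Directions and their trees.}\label{directions}

\begin{defn}
The \emph{direction} generated by a diverging chain is the filter of all halfspaces that contain a term of the chain.
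\end{defn}

\begin{lem}\label{count}
Let $\mc F_1,\dots,\mc F_n$ be distinct directions contained in a filter $\s$, and let $\mc J$ be a finite subset of $\ms H\setminus(\s\cup\s^*)$. There are pairwise transverse halfspaces $\hh_i\in\mc F_i$, each transverse to all members of $\mc J$. In particular, $n\leq r$.
\end{lem}
\begin{proof}
Number the directions so that $\mc F_i\not\cu\mc F_j$ for $i<j$. Choose $\hh_1,\hh_2,\dots$ in turn, taking $\hh_i$ far along a chain generating $\mc F_i$. We can ensure that $\hh_i\notin\mc F_j$ for $j>i$, and that $d(x,\hh_i)$ is positive and exceeds the distance from $x$ to each of $\hh_1,\dots,\hh_{i-1}$ and to each member of $\mc J\cup\mc J^*$.

For $i<j$, the first condition excludes $\hh_j\cu\hh_i$ and the second excludes $\hh_i\cu\hh_j$. So these two are transverse. For $\jj\in\mc J\cup\mc J^*$, the second condition excludes $\jj\cu\hh_i$, while $\hh_i\cu\jj$ would give $\jj\in\s$.
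\end{proof}

Fix a direction $\mc F$. By Lemma~\ref{count}, it properly contains only finitely many directions. Its \emph{tail} $\mc D$ is obtained by removing these from $\mc F$. The tail is inseparable, and
\begin{equation}\label{tail}
\text{a diverging chain generates $\mc F$ if and only if it eventually lies in $\mc D$.}
\end{equation}
Indeed, a chain generating $\mc F$ eventually leaves each smaller direction, and a chain in $\mc D$ generates a direction that is contained in $\mc F$ but not properly.

For $y\in X$ and $\hh\in\mc D$, put
\[\mc D_y:=\mc D\setminus\s_y,\qquad\mc D_{\hh}:=\{\kk\in\mc D\mid\kk\cu\hh\}.\]
By \eqref{tail} and Lemma~\ref{mass}, the set $\mc D_y\setminus\mc D_{\hh}$ is bounded and has finite measure. Also $\mc D_\hh\cu\mc D_y$ when $y\notin\hh$, and $\nu(\mc D_y\triangle\mc D_z)=d_{\mc D}(y,z)$. So all these sets are \emph{commensurate}, meaning that their symmetric differences have finite measure.

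Let $G$ be a group acting on $X$ and preserving $\mc F$, hence $\mc D$. For $E$ commensurate with $\mc D_x$, the number
\[\chi(g):=\int(\one_E-\one_{gE})\,d\nu\]
does not depend on $E$. It defines a homomorphism $\chi\colon G\to\R$, the transfer character of \cite{Cor,Fio18}. If $\hh\in\mc D$ and $g\hh\subsetneq\hh$, then $\chi(g)>0$, because $\mc D_\hh\setminus g^{2r+1}\mc D_\hh$ contains the set $\ms H(\hh^*|g^{2r}\hh)$ of positive measure.

\begin{prop}\label{tree}
\begin{enumerate}
\item There are a valuation $v$ on $G$ with character $\chi$ and a constant $C$ such that, for all $a\in G$,
\[\ell_v(a)-C\leq d_{\mc D}(x,ax)\leq r^2\ell_v(a)+C.\]
If $\chi\neq0$ or $G$ is finitely generated, the factor $r^2$ can be omitted.
\item Suppose that $g\hh\subsetneq\hh$ for some $\hh\in\mc D$ and $g\in G$, and that each $G$-translate of $\hh$ is contained in some $g^{-n}\hh$. Then $d_{\mc D}(x,ax)-|\chi(a)|$ is bounded on $G$.
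\end{enumerate}
\end{prop}
\begin{proof}
We will choose a set $\Om$ commensurate with $\mc D_x$. Given this choice, put
\[\beta(E):=\int(\one_\Om-\one_E)\,d\nu,\qquad M(a,b):=\beta(a\Om\cap b\Om).\]
Then $\beta(aE)=\beta(E)+\chi(a)$. The function $M$ is symmetric, $M(a,b)\geq M(a,a)=\chi(a)$, and $M(ca,cb)=\chi(c)+M(a,b)$. Hence
\[v(a):=\inf\Big\{\max_{1\leq j\leq n}M(a_{j-1},a_j)\ \Big|\ n\geq1,\ a_j\in G,\ a_0=1,\ a_n=a\Big\}\]
is a valuation with character $\chi$, and $v(a)\leq M(1,a)$. The quantity
\[2M(1,a)-\chi(a)=\nu(\Om\triangle a\Om)\]
differs from $d_{\mc D}(x,ax)$ by at most $2\nu(\Om\triangle\mc D_x)$. So it remains to bound $M(1,a)$ in terms of $v(a)$.

\smallskip
{\bf Case 1: $\chi=0$.} Take $\Om=\mc D_x$, so that $M(a,b)=\nu(\mc D\cap\ms H(ax|bx))$. Each $G$-orbit in $\mc D$ is an antichain, and therefore meets $\mc D_x$ in at most $r$ elements. Given $\kk\in\mc D\cap\ms H(x|ax)$, consider the function
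\[f(b):=\nu(\mc D\cap\ms H(bx|\kk))=\nu(\mc D\cap\ms H(x|b^{-1}\kk)),\qquad b\in G.\]
It vanishes unless $b^{-1}\kk\in\mc D_x$, so it takes at most $r+1$ values. Moreover, $f(a)=0$ and $|f(b)-f(c)|\leq M(b,c)$. Following $f$ along sequences from $1$ to $a$, we obtain $f(1)\leq rv(a)$. As $\kk$ was arbitrary, Lemma~\ref{mass} gives $M(1,a)\leq r^2v(a)$. If $G$ is finitely generated, then $v$ is bounded, and hence so is $M$.

\smallskip
{\bf Case 2: $\chi\neq0$.} Take $c$ with $\chi(c)>0$, and $\hh\in\mc D$ missing the points $c^{-i}x$ for $0\leq i\leq r$. Two of the halfspaces $c^i\hh$ are nested. Considering $\chi$, we see that a positive power $g$ of $c$ satisfies $g\hh\subsetneq\hh$. In the situation of part~(2), use the given pair $(\hh,g)$ instead. Put
\[\Om:=\mc D_\hh,\qquad \Delta:=\Om\setminus g\Om,\qquad\tau:=\chi(g)>0.\]
The set $\Delta$ is bounded, and the chain $(g^n\hh)$ generates $\mc F$.

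{\bf Claim.} \emph{There is $K$ such that every member of $\Delta$ contains $g^K\hh$.}

Suppose not. Then, for all $n$ and $K$, some member of $g^n\Delta$ does not contain $g^K\hh$. Each set $g^n\Delta$ is bounded, and its members lie in $g^n\hh$. So there are $0=n_0<\dots<n_r$ such that every member of $g^{n_{i+1}}\Delta$ is farther from $x$ than every member of $g^{n_i}\Delta$.

Choose $\kk_i\in g^{n_i}\Delta$ in the order $i=r,\dots,0$, so that $\kk_i$ contains no $\kk_j$ with $j>i$. This is possible because those $\kk_j$ contain a common $g^K\hh$. By the choice of distances, $\kk_i$ is not contained in such a $\kk_j$ either. The $\kk_i$ pairwise intersect and lie in $\hh$, so they are $r+1$ pairwise transverse halfspaces. This contradiction proves the claim.

Call a subset of $\mc D$ a \emph{lower set} if it is nonempty and downward closed in $\mc D$. For a lower set $E\cu\Om$, let $n\geq0$ be maximal with $E\cu g^n\Om$. Then $E$ meets $g^n\Delta$, so the claim gives
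\[g^{n+K}\Om\cu E\cu g^n\Om,\qquad n\tau\leq\beta(E)\leq(n+K)\tau.\]
Consequently, for lower sets $E,E'$ contained in a common translate of $\Om$,
\begin{equation}\label{nest}
\beta(E')\geq\beta(E)+2K\tau\quad\Longrightarrow\quad E'\cu E.
\end{equation}

Now let $t>v(a)$, and take $1=a_0,\dots,a_n=a$ with $M(a_{j-1},a_j)\leq t$ for all $j$. Choose $p\geq0$ with $t+2K\tau\leq p\tau\leq t+(2K+1)\tau$, and put $E':=g^p\Om\cu a_0\Om$. If $E'\cu a_{j-1}\Om$, then \eqref{nest}, applied to the lower set $E=a_{j-1}\Om\cap a_j\Om$, shows that $E'\cu a_j\Om$. By induction, $E'\cu\Om\cap a\Om$. Thus $M(1,a)\leq p\tau$, and letting $t\to v(a)$ we get
\[M(1,a)\leq v(a)+(2K+1)\tau.\]
This proves part~(1).

In part~(2), we have $a\Om\cu g^{-n}\Om$ for some $n\geq0$. Then $M(1,g^{-n})=0$ and $M(g^{-n},a)=\chi(a)$. So $v(a)=\max\{0,\chi(a)\}$ and $\ell_v(a)=|\chi(a)|$.
\end{proof}

\section{The product decomposition.}\label{decomposition}

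We return to the setting of Section~\ref{walls}. Let $\s$ be a filter as in part~(3) of Lemma~\ref{linear}. It has finitely many $\G$-translates, and
\begin{equation}\label{split}
d=d_{\ms S}+d_{\ms B}+d_\s.
\end{equation}

Let $\mc I\cu\ms B$ consist of the members inverted by some element of $\G$. Distinct walls coming from $\mc I$ are transverse. Indeed, if $a$ inverts $\jj$ and $b$ inverts $\jj'\supsetneq\jj$, then $ab\jj\subsetneq\jj$, so $\jj$ has infinite orbit. In particular, $\mc I$ is finite.

Let $\G_0\lhd\G$ be the finite-index subgroup preserving each member of $\mc I$, each translate of $\s$, and each direction contained in a translate of $\s$. The \emph{axis} of $\hh\in\ms L$ is the smallest inseparable set $\mc A(\hh)$ containing $\G_0\hh$. We have $\mc A(\hh^*)=\mc A(\hh)^*$ and $\mc A(g\hh)=g\mc A(\hh)$ for $g\in\G$. Every axis lies in $\s$ or in $\s^*$.

\begin{lem}\label{axes}
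Sending a direction with tail $\mc D$ to $\mc D\cap\ms L$ gives a bijection from the directions contained in $\s$ but not in $\ms P$ to the axes contained in $\s$. Part~(2) of Proposition~\ref{tree} applies to each of these directions, with $G=\G_0$.
\end{lem}
\begin{proof}
Let $\hh\in\s\cap\ms L$, and choose $g\in\G_0$ with $g\hh\subsetneq\hh$. The chain $(g^n\hh)$ generates a direction $\mc F\cu\s$. Tails of directions in $\s$ are $g$-invariant. So, by \eqref{tail}, $\mc F$ is the unique direction in $\s$ whose tail $\mc D$ contains $\hh$. Conversely, the tail of a direction in $\s$ meets $\ms L$ unless the direction lies in $\ms P$.

Every $\kk\in\mc D\cap\ms L$ contains some $g^n\hh$. By Lemma~\ref{linear}, we have $g^p\kk\subsetneq\kk$ for some $p>0$. The chain $(g^{pn}\kk)$ lies in $\mc D$, so it generates $\mc F$, and hence $\kk\cu g^{-pn}\hh$ for some $n$. Thus every member of $\mc D\cap\ms L$ lies between two $\langle g\rangle$-translates of $\hh$. Since $\mc D\cap\ms L$ is inseparable and $\G_0$-invariant, both statements follow.
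\end{proof}

\begin{proof}[Proof of Theorem~A]
We construct the three factors, count their ranks and compare the metrics.

\smallskip
{\bf The factor $Z$.} Let $Z$ be the metric quotient of $(X,d_{\ms S})$. Up to scaling, it is the image of the median-preserving map $X\to L^1(\ms S,\nu)$ given by $z\mapsto\one_{\s_z}-\one_{\s_x}$. So $Z$ is median.

Suppose that $Z$ has a subalgebra $\{0,1\}^n$, and lift its vertices to $X$. Almost every member of $\ms S$ induces on the lifts either the trivial partition or a coordinate partition. Every coordinate occurs, because adjacent vertices are distinct in $Z$. So $\ms S$ contains $\rk(Z)$ pairwise transverse halfspaces.

Let $A\cu X$ be the preimage of a nonempty convex subset of $Z$ that is not dense. Take $z$ with $\delta:=d_{\ms S}(z,A)>0$, and $z'\in A$ with $d(z,z')<d(z,A)+\delta$. The set $\ms H(z|z')\setminus\ms H(z|A)$ has measure less than $\delta$, so $\ms S$ meets $\ms H(z|A)$. Hence $A$ lies in a small halfspace, and the action on $Z$ is of general type. If $Z$ is not a point, Lemma~\ref{pingpong} provides the free subgroup.

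Let $\Lambda\leq\G$ be commensurated and without nonabelian free subgroups. The partition of Section~\ref{walls} depends only on the commensurability class of the acting group, so $\G$ preserves the partition associated to $\Lambda$. By Lemma~\ref{pingpong}, $\ms S(\Lambda)$ is empty. The set $\ms P(\Lambda)\cup\ms L(\Lambda)$ is $\G$-invariant and is a union of two filters, so none of its members is small for $\G$. Thus $\ms S\cu\ms B(\Lambda)$, and $\Lambda$ has bounded orbits in $Z$ by Lemma~\ref{bounded}. This proves part~(2).

\smallskip
{\bf The factor $\R^k$.} Let $\mathbb A$ be the finite set consisting of all axes and of the singletons $\{\jj\}$ with $\jj\in\mc I$. The group $\G$ acts on $\mathbb A$, commuting with the free involution $*$. Identify $\R^k$ with the space of functions $\varphi\colon\mathbb A\to\R$ satisfying $\varphi(\mc A^*)=-\varphi(\mc A)$, with one coordinate for each opposite pair. The formula
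\[(g\cdot\varphi)(\mc A):=\varphi(g^{-1}\mc A)+\int_{\mc A}(\one_{\s_{gx}}-\one_{\s_x})\,d\nu\]
defines an isometric action of $\G$.

An element $g\in\G_0$ acts as a translation, which is zero in the coordinates coming from $\mc I$. Consider an axis $\mc A=\mc D\cap\ms L\cu\s$. For $\hh\in\mc A$ missing $x$, we have $\mc D_\hh\cu\mc A\setminus\s_x\cu\mc D_x$. So the translation in this coordinate is the transfer character $\chi(g)$. By Lemma~\ref{axes}, its absolute value is $d_{\mc D}(x,gx)$ up to a bounded error.

\smallskip
{\bf The trees.} The group $\G$ permutes the $l$ directions contained in $\ms P$. Choose one from each orbit, with tail $\mc D$ and stabiliser $G$. Let $T$ be the $G$-tree of the valuation $v$ from Proposition~\ref{tree}. The space $\G\x_GT$ is a disjoint union of copies of $T$, one for each direction in the orbit, and $\G$ acts on their product. Doing this for all orbits gives $T_1\x\dots\x T_l$, and part~(1) holds.

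An element $g\in\G_0$ moves the point $(\gamma,o)$ of the copy indexed by $\gamma G$ by $\ell_v(\gamma^{-1}g\gamma)$. Proposition~\ref{tree} compares this with $d_{\mc D}(x,\gamma^{-1}g\gamma x)=d_{\gamma\mc D}(\gamma x,g\gamma x)$, which is $d_{\gamma\mc D}(x,gx)$ up to a bounded error. Note that $G$ is finitely generated if $\G$ is.

\smallskip
{\bf The rank.} Let $\mc J$ consist of $\rk(Z)$ pairwise transverse members of $\ms S$ and of one side of each wall from $\mc I$. This family is pairwise transverse. Applying Lemma~\ref{count} to $\mc J$ and to all directions in $\s$, we get $\rk(Z)+k+l\leq r$. We obtain equality by adding lines on which $\G$ acts trivially.

\smallskip
{\bf The metric.} Let $\mc D_1,\dots,\mc D_n$ be the tails of all directions in $\s$, and put $f:=\one_\s-\sum_i\one_{\mc D_i}$. This function is bounded and $\G_0$-invariant. By \eqref{tail}, a diverging chain in $\s$ eventually lies in one of the $\mc D_i$ and outside the others. So $\{f\neq0\}\setminus\s_x$ has finite measure, by Lemma~\ref{mass}. For $g\in\G_0$, it follows that
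\[\Big|d_\s(x,gx)-\sum_id_{\mc D_i}(x,gx)\Big|=\Big|\int_{\s_x\triangle\s_{gx}}f\,d\nu\Big|\leq2\int_{\s\setminus\s_x}|f|\,d\nu<\infty.\]
Combine this with \eqref{split}, Lemma~\ref{bounded} and the estimates for the individual factors. We obtain part~(3) for $g\in\G_0$ and one choice of $y$. Passing to the finitely many cosets of $\G_0$, or changing $y$, only affects $C$.
\end{proof}

\begin{rmk}\label{reverse}
Say that an isometry of $\R^k$ \emph{reverses a coordinate} if its linear part sends a standard basis vector to its negative. If $g\in\G$ inverts a halfspace $\hh\notin\ms S$, then $g$ reverses a coordinate. Indeed, $\hh$ lies in $\ms L$ or in $\mc I$, and $g$ sends $\mc A(\hh)$ or $\{\hh\}$ to its opposite.
\end{rmk}

\begin{rmk}\label{sharp}
The additive estimate requires finite generation. Let $X_0$ be a point. To form $X_n$, glue five squares of side $n$ cyclically around a common corner, the centre of $X_n$, and attach a copy of $X_{n-1}$ by its centre to each of the five opposite corners. The increasing union of the $X_n$ is a median space of rank two. The group $\bigoplus_n\Z/5\Z$ acts on it, with its $n$-th generator $g_n$ rotating all copies of $X_n$. For $x\in X_0$, we have $d(x,g_n^2x)-d(x,g_nx)=2n$. On a product of two trees, however, an element $g$ of order five that permutes the factors satisfies $d(y,g^2y)=d(y,gy)$.
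\end{rmk}

\section{Groups without free subgroups.}\label{amenable}

Let $\G$ have no nonabelian free subgroups and act on a median space $X$ of rank at most $r$. Multiplying $X$ by lines with the trivial action, we assume that the rank is exactly $r$. Then $\ms S=\emptyset$, and the space $Y$ of Theorem~A is a product of $r$ trees, some of which are lines.

The coordinates of $\R^k$ and the height functions of the $T_i$ give a map $Y\to\R^r$. It is equivariant for a homomorphism $\rho\colon\G\to E_r$. Put $N:=\ker\rho$ and $\G_1:=\rho^{-1}(\R^r)$. The finite-index subgroup $\G_1$ preserves each of the $r$ factors and fixes an end of each. So its action is described by valuations $v_1,\dots,v_r$, whose characters $\chi_i$ are the coordinates of $\rho|_{\G_1}$.

Every finitely generated subgroup of $N$ has bounded orbits in $Y$, hence in $X$. So none of its elements skewers a halfspace, and by Lemma~\ref{finite} it has a finite orbit in $X$.

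\begin{proof}[Proof of Theorem~B]
(1) Suppose that the action is free. Then $N$ is locally finite. Let $g\in\G$ be nontrivial and of finite order. By Lemma~\ref{finite}, a power of $g$ inverts a halfspace, and by Remark~\ref{reverse} it reverses a coordinate. So the linear part of $\rho(g)$ fixes no point of $\{\pm1\}^r$. It follows that $N$ is trivial and that $\rho$ is an embedding of the required kind. If $X$ is connected, no such $g$ exists, by Lemma~\ref{basic}.

Conversely, a torsion-free subgroup of $E_r$ acts freely on $\R^r$. Let $\G\leq E_r$ be any subgroup as in the statement. Choose a $\Q$-linear isomorphism from $\R$ onto a proper subspace $V\subsetneq\R$. Applying it in each coordinate, we may assume $\G\leq V^r\rtimes B_r$, with unchanged linear parts. Then $\G$ preserves the median space $(\R\setminus V)^r$.

Suppose that $g\neq1$ fixes a point $p$ of this space. Then $g$ has finite order, so its linear part fixes no point of $\{\pm1\}^r$. Hence a power of $g$ acts on some coordinate by $t\mapsto u-t$, with $u\in V$. That coordinate of $p$ equals $u/2\in V$, a contradiction.

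\smallskip
(2) A product of $r$ real trees is median of rank at most $r$, so the equivalence follows from Theorem~A. Assume that the action is proper. Then $N$ is locally finite, and the Hirsch length of $\G$ is $h=\dim_\Q(\rho(\G_1)\otimes\Q)$.

Let $G\leq\G_1$ be generated by a finite symmetric set $S$, and write $\rho(G)\cong\Z^n$. We claim that the induced linear map $\R^n\to\R^r$ is injective. Otherwise, there is a path in the Cayley graph of $(\Z^n,\rho(S))$ that starts at $0$, visits infinitely many vertices, and stays within bounded distance of the kernel. Lift it to a path $1=g_0,g_1,\dots$ in the Cayley graph of $(G,S)$. The numbers $\chi_i(g_j)$ are bounded, and \eqref{val} gives
\[v_i(g_j)\leq\max_{p<j}\chi_i(g_p)+\max_{s\in S}v_i(s).\]
So infinitely many elements move a point of $Y$ by a bounded amount, against properness. The claim shows that finitely generated subgroups have discrete image and that $h\leq r$.

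Suppose $h=r$. Then $\rho(\G_1)$ contains a lattice of $\R^r$, so there is $a\in\G_1$ with $\chi_i(a)>0$ for all $i$. Choose $y\in Y$ with each coordinate on the axis of $a$. The coordinates of $a^ny$ move along rays towards the fixed ends. Thus, for each $g\in\G_1$,
\[d(y,a^{-n}ga^ny)=\|\rho(g)\|_1\qquad\text{for all large }n.\]
So every finite subset of $\{g\in\G_1\mid\|\rho(g)\|_1\leq R\}$ is conjugate into the finite set $\{g\mid d(y,gy)\leq R\}$, and the former set is finite too. Hence $N$ is finite and $\rho(\G_1)$ is a lattice. Therefore $\G_1$ is finite-by-$\Z^r$, and so virtually $\Z^r$.

\smallskip
(3) Every finitely generated subgroup of $N$ virtually fixes a point, so $N$ is (elementary) amenable. The quotient $\G/N$ is virtually abelian.
\end{proof}

\begin{proof}[Proof of Corollary~C]
Suppose that $\G$ has no nonabelian free subgroups and is not virtually $\Z^r$. Then $\G_1/N\cong\Z^h$ with $h\leq r-1$. The countable, locally finite group $N$ has rational cohomological dimension at most one, so $\G_1$ has rational cohomological dimension at most $r$. Leary and Nucinkis \cite{LN} proved that a group of rational cohomological dimension $n$ and of type ${\rm FP}_n$ over $\Z$ has a bound on the orders of its finite subgroups. Hence $N$ is finite and $\G$ is virtually abelian.
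\end{proof}

\begin{rmk}\label{Houghton}
Houghton's group $H_r$ consists of the permutations $g$ of $r$ copies of $\N$ that are eventually a translation, by $\chi_i(g)$, on the $i$-th copy. It is of type ${\rm FP}_{r-1}$ \cite{Bro1}, and it is an extension of an infinite, locally finite group by $\Z^{r-1}$. Let $v_i(g)$ be the least integer $t\geq\max\{0,\chi_i(g)\}$ such that $g$ sends $n-\chi_i(g)$ to $n$ in the $i$-th copy for all $n\geq t$. These valuations give a proper action on a product of $r$ trees. A proper action on an $r$-dimensional cube complex appears in \cite{Lee}.
\end{rmk}

\section{Real trees versus cube complexes.}\label{cubes}

\subsection{Rank two and undistorted orbits.}

\begin{proof}[Proof of part~(2) of Theorem~D]
We keep the notation of Section~\ref{amenable}. It suffices to construct an action of $\G_1$, since it can be induced to $\G$.

Let $r\leq2$. By Theorem~B, either $\G$ is virtually $\Z^r$ and there is nothing to prove, or each $\chi_i$ has cyclic image. In the second case, rescale the factors so that the $\chi_i$ take integer values. The functions $\lceil v_i\rceil$ are again valuations, and they give a proper action on a product of simplicial trees.

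Now suppose that the orbits are undistorted. Then there is $C$ with
\begin{equation}\label{growth}
\#\{g\in\G_1\mid d(y,gy)\leq R\}\leq e^{C(R+1)}\qquad\text{for all }R\geq0.
\end{equation}
Factors with $\chi_i=0$ have bounded orbits, and we discard them. In any other factor, take $a\in\G_1$ with $\tau:=\chi_i(a)>0$, and let $\gamma$ be its axis, parametrised by height. Let $N(t)$ be the stabiliser of $\gamma(t)$ in $N$. These groups increase with $t$, and $aN(t)a^{-1}=N(t+\tau)$.

Let $F\cu N(\tau)$ be a finite set of elements lying in distinct left cosets of $N(0)$. The $|F|^n$ products
\[(a^{n-1}f_{n-1}a^{1-n})\cdots(af_1a^{-1})f_0,\qquad f_j\in F,\]
are distinct. All the bracketed terms lie in $N$, where every character vanishes. So, by \eqref{val}, each product moves $y$ by at most $2n\,d(y,ay)+C_F$, with $C_F$ independent of $n$. Letting $n\to\infty$ in \eqref{growth} bounds $|F|$. Thus $[N(\tau):N(0)]<\infty$, and $N(t)$ takes finitely many values on every bounded interval.

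The subtree $T':=N\gamma$ is $\G_1$-invariant. Indeed, for $g\in\G_1$, each point of $g\gamma$ has the form $(gag^{-1})^{-n}\gamma(t)$, and $(gag^{-1})^{-n}\in Na^{-n}$. The heights of the branch points of $T'$ are among the jumps of $N(t)$, so they form a discrete $\tau$-periodic set. If this set is nonempty, declare all points at these heights to be vertices. Then $T'$ is a locally finite simplicial tree with finitely many edge lengths. Otherwise $T'$ is a line, on which $\G_1$ acts through $\chi_i$.

Replace each factor by its subtree $T'$, and then replace all the lines by the $h$ simplicial lines given by $\G_1/N\cong\Z^h$. The action remains proper.
\end{proof}

\subsection{A solvable group in rank three.}

We extend the lamplighter group over $\Z^2$ by prescribing commutators of distant lamps, a device that goes back to P.~Hall \cite{Hal}. Define injective homomorphisms $\Z^2\to\R$ by
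\[\chi_1(m,n)=m+\sqrt2\,n,\qquad\chi_2(m,n)=m+\sqrt3\,n,\qquad\chi_3=-\chi_1-\chi_2.\]

Enumerate the pairs $(L,f)$, where $L<\Z^2$ is a maximal cyclic subgroup and $f\in\mathbb F_2[\xi]$ is a nonzero polynomial. For each pair in turn, choose a nonzero vector $p\in L$, at least twice as long as the previous one, with
\begin{equation}\label{deg}
|\chi_i(p)|\geq\deg f\qquad\text{for }i=1,2,3.
\end{equation}
This is possible because the $\chi_i$ are injective. Let $P$ be the set of chosen vectors, and write $f^p$ for the polynomial attached to $p\in P$. The set $P$ is disjoint from $-P$ and has density zero in $\Z^2$.

Let $U$ be the $\mathbb F_2$-vector space with basis $(e_c)_{c\in\Z^2}$. Let $W=\bigoplus_{c\in\Z^2}W_c$, where $W_c=\{f_c\mid f\in\mathbb F_2[\xi]\}$ is a copy of the additive group of $\mathbb F_2[\xi]$. Define a bilinear map $B\colon U\x U\to W$ by
\[B(e_{c+p},e_{c-p})=f^p_c\qquad(c\in\Z^2,\ p\in P),\]
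and by zero on all other pairs of basis vectors. Let $N$ be the set $U\x W$ with the product
\[(u,w)(u',w')=(u+u',w+w'+B(u,u')).\]
This is a locally finite group in which $W$ is central and contains all commutators. Writing $e_c$ for $(e_c,0)$, we have
\begin{equation}\label{comm}
[e_{c+p},e_{c-p}]=f^p_c\ \ (p\in P),\qquad[e_c,e_{c'}]=1\ \text{ if }c-c'\notin\pm2P.
\end{equation}
Put $\G:=N\rtimes\Z^2$, where $\Z^2$ translates the indices. This group is solvable, and it is generated by $e_0$ and $\Z^2$.

\begin{prop}\label{acts}
The group $\G$ acts properly on a product of three real trees.
\end{prop}
\begin{proof}
Let $N_i(t)$ consist of the pairs $(u,w)$ such that $\chi_i(c)\leq t$ for each $e_c$ occurring in $u$, and $\chi_i(c)+\deg f\leq t$ for each nonzero component $f_c$ of $w$. If $\chi_i(c\pm p)\leq t$, then $\chi_i(c)+\deg f^p\leq t$ by \eqref{deg}. So $N_i(t)$ is a subgroup. These subgroups increase with $t$ and exhaust $N$, and $aN_i(t)a^{-1}=N_i(t+\chi_i(a))$ for $a\in\Z^2$. It follows that
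\[v_i(na):=\inf\{t\geq\max\{0,\chi_i(a)\}\mid n\in N_i(t)\},\qquad n\in N,\ a\in\Z^2,\]
is a valuation with character $na\mapsto\chi_i(a)$.

Suppose that $\ell_{v_i}(na)<R$ for all $i$. Then $|\chi_i(a)|<R$, which leaves finitely many choices for $a$. Also $n\in\bigcap_iN_i(R)$, and this group is finite. Indeed, the conditions $\chi_i(c)\leq R$ confine $c$ to a triangle, and adding the three conditions $\chi_i(c)+\deg f\leq R$ gives $\deg f\leq R$.
\end{proof}

We study cubical actions through commensurated subsets, as in \cite{Cor}.

\begin{prop}\label{stuck}
Let $\G$ act transitively on a set $\mc O$. Let $A\cu\mc O$ be such that $\ell(g):=|A\triangle gA|$ is finite for all $g\in\G$. Then $\ell$ is bounded on $W_0$.
\end{prop}
\begin{proof}
We may assume that $A$ is not invariant. Note that $\ell$ is subadditive and symmetric.

\smallskip
{\bf Case 1: $N$ has infinitely many orbits.} The group $\Z^2$ permutes these orbits transitively. So all stabilisers in $\Z^2$ of points of $\mc O$ lie in one maximal cyclic subgroup $L$. Only finitely many $\Z^2$-orbits meet both $A$ and its complement. In a free orbit, $A$ is finite or cofinite, because $\Z^2$ has one end. On any other orbit, $L$ acts through a finite quotient. Hence $\ell$ is bounded on $L$.

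By \eqref{comm}, every nontrivial element of $W_0$ equals $[pe_0p^{-1},p^{-1}e_0p]$ for some $p\in L$. So $\ell\leq4\ell(e_0)+8\sup_L\ell$ on $W_0$.

\smallskip
{\bf Case 2: $N$ has finitely many orbits.} We show that $\ell$ is bounded on $W$. Call the $W$-orbits \emph{blocks}; they are permuted transitively by $\G$. Since $W$ is central in $N$, only finitely many subgroups of $W$ occur as point stabilisers. If blocks are finite, then $W$ acts through a finite quotient and we are done. So assume that they are infinite.

We first show that there are infinitely many blocks. Otherwise, the kernel $\G'$ of the action on the set of blocks has finite index. On each block, $N':=N\cap\G'$ commutes with the transitive abelian group $W$, so it acts by elements of $W$. Thus $[N',N']$ acts trivially on $\mc O$. Put $\Lambda:=\Z^2\cap\G'$. As $\G'$ is normal, $N'$ contains $e_ce_{c+\lambda}$ for all $c\in\Z^2$ and $\lambda\in\Lambda$. Given $p\in P$, density zero allows us to choose $\lambda$ and then $\mu$ in $\Lambda$ so that none of $2p+\lambda$, $2p-\mu$, $2p+\lambda-\mu$ lies in $\pm2P$. By \eqref{comm},
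\[[e_{c+p}e_{c+p+\lambda},\,e_{c-p}e_{c-p+\mu}]=f^p_c.\]
Hence $[N',N']=W$, although blocks are infinite. This is a contradiction.

Say that a block $O$ is \emph{cut} if it meets both $A$ and its complement. The image $W_O$ of $W$ in the symmetric group of $O$ acts freely and transitively. For a cut block, let $s(O)$ be the order of the stabiliser of $A\cap O$ in $W_O$. It is finite, since this stabiliser preserves a nonempty finite set of the form $(A\triangle wA)\cap O$.

Fix a finite symmetric generating set of $\G$. Apart from a finite, nonempty set of exceptional blocks, we have $g(A\cap O)=A\cap gO$ for every generator $g$. If such a block $O$ is cut, then so is $gO$, and $s(gO)=s(O)$. Every block is joined to an exceptional one by a sequence of generators. So $s$ is bounded on cut blocks, say by $s_0$.

Choose a finite subgroup $W'<W$ whose image in every $W_O$ has more than $s_0$ elements. It preserves $A\cap O$ for all but finitely many blocks $O$. Hence only finitely many blocks are cut. Every block is therefore a translate of one that is not cut, and so meets $A$ in a finite or cofinite set. It follows that $A$ differs from a union of blocks by a finite set, and $\ell$ is bounded on $W$.
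\end{proof}

\begin{proof}[Proof of part~(1) of Theorem~D]
Proposition~\ref{acts} gives the proper action. Let $\G$ act on a ${\rm CAT}(0)$ cube complex, and let $x$ be a vertex. In the combinatorial metric, $2d(x,gx)=|\s_x\triangle g\s_x|$. Since $\G$ is finitely generated, only finitely many orbits of halfspaces contribute to this function. Applying Proposition~\ref{stuck} to each, we find that $W_0$ has bounded orbits. A group with bounded orbits preserves a cube \cite{Ger}; see also \cite{Cor}. So a finite-index subgroup of the infinite group $W_0$ fixes a vertex.
\end{proof}

\begin{thebibliography}{CDH10}

\bibitem[Bow13]{Bow} B.~H. Bowditch. Coarse median spaces and groups. {\em Pacific J. Math.}, 261:53--93, 2013.

\bibitem[Bro87a]{Bro1} K.~S. Brown. Finiteness properties of groups. {\em J. Pure Appl. Algebra}, 44:45--75, 1987.

\bibitem[Bro87b]{Bro2} K.~S. Brown. Trees, valuations, and the Bieri--Neumann--Strebel invariant. {\em Invent. Math.}, 90:479--504, 1987.

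\bibitem[But26]{But} J.~O. Button. Groups acting on products of locally finite trees. {\em arXiv:2603.06139}, 2026.

\bibitem[CDH10]{CDH} I.~Chatterji, C.~Dru\c{t}u, and F.~Haglund. Kazhdan and Haagerup properties from the median viewpoint. {\em Adv. Math.}, 225:882--921, 2010.

\bibitem[CFI16]{CFI} I.~Chatterji, T.~Fern\'os, and A.~Iozzi. The median class and superrigidity of actions on ${\rm CAT}(0)$ cube complexes. {\em J. Topol.}, 9:349--400, 2016. With an appendix by P.-E. Caprace.

\bibitem[Cor13]{Cor} Y.~Cornulier. Group actions with commensurated subsets, wallings and cubings. {\em arXiv:1302.5982}, 2013.

\bibitem[CS11]{CS} P.-E. Caprace and M.~Sageev. Rank rigidity for ${\rm CAT}(0)$ cube complexes. {\em Geom. Funct. Anal.}, 21:851--891, 2011.

\bibitem[Dil50]{Dil} R.~P. Dilworth. A decomposition theorem for partially ordered sets. {\em Ann. of Math. (2)}, 51:161--166, 1950.

\bibitem[Fio18]{Fio18} E.~Fioravanti. The Tits alternative for finite rank median spaces. {\em Enseign. Math.}, 64:89--126, 2018. arXiv:1708.01215.

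\bibitem[Fio20]{Fio20} E.~Fioravanti. Roller boundaries for median spaces and algebras. {\em Algebr. Geom. Topol.}, 20:1325--1370, 2020. arXiv:1708.01005.

\bibitem[Fio24]{Fio24} E.~Fioravanti. Convex cores for actions on finite-rank median algebras. {\em Ann. Inst. Fourier}, 74, 2024.

\bibitem[Gen19]{Gen} A.~Genevois. A note on torsion subgroups of groups acting on finite-dimensional ${\rm CAT}(0)$ cube complexes. {\em arXiv:1905.00738}, 2019.

\bibitem[Ger97]{Ger} V.~N. Gerasimov. Semi-splittings of groups and actions on cubings. In {\em Algebra, geometry, analysis and mathematical physics (Novosibirsk, 1996)}, pages 91--109, 1997.

\bibitem[Hag13]{Hag} M.~F. Hagen. The simplicial boundary of a ${\rm CAT}(0)$ cube complex. {\em Algebr. Geom. Topol.}, 13:1299--1367, 2013.

\bibitem[Hal54]{Hal} P.~Hall. Finiteness conditions for soluble groups. {\em Proc. London Math. Soc. (3)}, 4:419--436, 1954.

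\bibitem[Lee12]{Lee} S.~R. Lee. {\em Geometry of Houghton's groups}. PhD thesis, University of Oklahoma, 2012.

\bibitem[LN01]{LN} I.~J. Leary and B.~E.~A. Nucinkis. Bounding the orders of finite subgroups. {\em Publ. Mat.}, 45:259--264, 2001.

\bibitem[Neu54]{Neu} B.~H. Neumann. Groups covered by finitely many cosets. {\em Publ. Math. Debrecen}, 3:227--242, 1954.

\bibitem[Rol98]{Rol} M.~A. Roller. Poc sets, median algebras and group actions. Preprint, University of Southampton, 1998.

\bibitem[SW05]{SW} M.~Sageev and D.~T. Wise. The Tits alternative for ${\rm CAT}(0)$ cubical complexes. {\em Bull. London Math. Soc.}, 37:706--710, 2005.

\end{thebibliography}

\end{document}
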